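\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Stable rank of $L^p$-crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $L^p$-operator crossed product of a minimal homeomorphism of an infinite compact metrizable space has stable rank one for every $1\le p<\infty$. This holds already for the $\ell^1$-crossed product, and for minimal, topologically free actions of any infinite group of polynomial growth. We reach the same conclusion for the reduced $L^p$-crossed products of free, minimal, almost finite actions of amenable groups.
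\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a countable group acting on a compact metrizable space $X$, and let $p\in[1,\infty)$. Write $\ell^1(G,X)$ for the Banach algebra crossed product $\ell^1(G,C(X))$. It maps contractively, with dense range, to the full and reduced $L^p$-operator crossed products $F^p(G,X)$ and $F^p_r(G,X)$ of Phillips \cite{ph}. For $p=2$ these are the usual crossed product $C^*$-algebras. A unital Banach algebra has (topological) \emph{stable rank one} if its invertible elements are dense \cite{rie}. We prove the following theorem; comparison and the uniform Rokhlin property are defined in Section \ref{sec:prelis}.

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite amenable group, acting minimally and topologically freely on a compact metrizable space $X$, and let $p\in[1,\infty)$.
\begin{itemize}
\item[i)] If $G$ is finitely generated of polynomial growth, then $\ell^1(G,X)$, $F^p(G,X)$ and $F^p_r(G,X)$ have stable rank one.
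\item[ii)] If the action has comparison and the uniform Rokhlin property, then $F^p_r(G,X)$ has stable rank one.
\item[iii)] If the action is as in ii) and $G$ is finitely generated of subexponential growth, then $\ell^1(G,X)$ has stable rank one.
\end{itemize}
\end{thm}

A minimal homeomorphism of an infinite compact space generates a free action of $\Z$, so part i) gives the following.

\begin{coro}\label{coro:Z}
Let $\Z$ act on an infinite compact metrizable space $X$ through a minimal homeomorphism. Then $\ell^1(\Z,X)$ has stable rank one, and so does $F^p(\Z,X)$ for every $p\in[1,\infty)$.
\end{coro}

For $C^*$-crossed products, Corollary \ref{coro:Z} is due to Putnam \cite{put} when $X$ is the Cantor set, to Archey and Phillips \cite{ap} when the system has a Cantor factor, and to Alboiu and Lutley \cite{al} in general. Li and Niu \cite{ln} treated free minimal actions of $\Z^d$ and, more generally, those with the uniform Rokhlin property and Cuntz comparison of open sets. Suzuki \cite{suz} treated minimal almost finite groupoids. The corresponding question for $p\ne2$ goes back to Phillips \cite{ph}. To our knowledge it was open even for the Cantor set. Stable rank one passes from $\ell^1(G,X)$ to every completion for a smaller norm, so part i) also reproves the $C^*$-algebraic results for $\Z$ and $\Z^d$. Combining part ii) with the known cases of almost finiteness (Theorem \ref{thm:known}), we obtain the following.

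\begin{coro}\label{coro:af}
Let $G$ be a countably infinite group which is elementary amenable or locally of subexponential growth. If $G$ acts freely and minimally on a finite-dimensional compact metrizable space $X$, then $F^p_r(G,X)$ has stable rank one for every $p\in[1,\infty)$.
\end{coro}

We do not decide whether the hypotheses on the action in part ii) can be removed.

The overall plan is that of R\o rdam \cite{ror}, also followed in \cite{al,ln}: approximate a noninvertible element by a two-sided zero divisor, and then show that the latter is a limit of invertible elements. In our setting neither step can use functional calculus or polar decomposition. We carry out the second step by an exact factorization inside the algebraic crossed product, which is therefore valid in all completions at once.

Section \ref{sec:prelis} fixes notation and states the results on group actions that we quote. In Section \ref{sec:layers} we introduce actions with thin layers, and show that those of Theorem \ref{thm:main} are of this kind (Propositions \ref{prop:poly} and \ref{prop:urp}). The factorization of zero divisors is Theorem \ref{thm:factor}, in Section \ref{sec:factor}. The approximation by zero divisors is carried out for $\ell^1(G,X)$ in Section \ref{sec:ell1} and for $F^p_r(G,X)$ in Section \ref{sec:Lp}. Theorem \ref{thm:main} is deduced in Section \ref{sec:final}.

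\section{Preliminaries}\label{sec:prelis}

Throughout, $G$ is a countably infinite amenable group with neutral element $e$, acting minimally on a nonempty compact metrizable space $X$. A point is \emph{free} if its stabilizer is trivial. We assume that the action is \emph{topologically free}, that is, the free points are dense. We write $M_G(X)$ for the nonempty, weak$^*$ compact set of invariant Borel probability measures. For $U\subset X$ open, $C_c(U)$ is the set of those $f\in C(X)$ whose closed support lies in $U$.

Finitely many translates of a nonempty open set $U$ cover $X$, so
\begin{equation}\label{eq:inf}
\inf\{\mu(U):\mu\in M_G(X)\}>0 .
\end{equation}
If $K\subset G$ is finite, an open set $W$ is \emph{$K$-wandering} if the sets $gW$ ($g\in K$) are pairwise disjoint. Then $\mu(W)\le 1/|K|$ for all $\mu\in M_G(X)$. Every free point has arbitrarily small $K$-wandering neighborhoods. In particular, by \eqref{eq:inf}, $X$ has no isolated points.

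When $G$ is finitely generated, $|g|$ is the word length for a finite symmetric generating set, and $B_r=\{g:|g|\le r\}$. For real valued $H\in C(X)$ put
\begin{equation}\label{eq:tauH}
\tau_H(x)=\min_{g\in G}\big(|g|+H(gx)\big).
\end{equation}
The minimum is attained in a ball that does not depend on $x$. Hence $\tau_H$ is continuous, and $|\tau_H(gx)-\tau_H(x)|\le|g|$.

The algebraic crossed product $R$ consists of the finite sums $a=\sum_g a_gu_g$ with $a_g\in C(X)$, where $u_gu_h=u_{gh}$ and $u_gf=(f\circ g^{-1})u_g$. The \emph{support} of $a$ is $\{g:a_g\ne0\}$, and $R^\times$ is the group of units of $R$. Each $x\in X$ gives a representation $\pi_x$ of $R$ by $G\times G$ matrices:
\begin{equation}\label{eq:pi}
\pi_x(a)(s,t)=a_{st^{-1}}(sx),\qquad \pi_{gx}(a)(s,t)=\pi_x(a)(sg,tg).
\end{equation}
For $p\in[1,\infty]$ set
\[
\|a\|_{\ell^1}=\sum_g\|a_g\|_\infty,\qquad \|a\|_p=\sup_{x\in X}\|\pi_x(a)\|_{\mathcal B(\ell^p(G))}\le\|a\|_{\ell^1}.
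\]
The completions of $R$ are $\ell^1(G,X)$ and, for $p<\infty$, $F^p_r(G,X)$; see \cite{cgt} for this description of the reduced norm. There is a linear anti-automorphism $a\mapsto a^T$ of $R$ with $f^T=f$ and $u_g^T=u_{g^{-1}}$. The matrix $\pi_x(a^T)$ is the transpose of $\pi_x(a)$. We have $\|a^T\|_{\ell^1}=\|a\|_{\ell^1}$ and $\|a^T\|_{p'}=\|a\|_p$, where $p'$ is the conjugate exponent.

\begin{defi}
A nonempty open set $U\subset X$ is a \emph{null row set} of $a\in R$ if $C_c(U)a=0$, and a \emph{null column set} of $a$ if $aC_c(U)=0$.
\end{defi}

In the first case the row $s$ of $\pi_x(a)$ vanishes whenever $sx\in U$; in the second case the column $s$ does. Transposition interchanges the two notions.

Let $C\subset X$ be closed and $U\subset X$ open. We write $C\prec U$ if there are open sets $O_1,\dots,O_n$ covering $C$ and elements $s_i\in G$ such that the $s_iO_i$ are pairwise disjoint subsets of $U$. The action has \emph{comparison} \cite{kerr} if, whenever $O$ and $U$ are open and $\mu(O)<\mu(U)$ for all $\mu\in M_G(X)$, we have $C\prec U$ for every closed $C\subset O$.

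\begin{lem}\label{lem:vw}
Let $C\prec U$, and let $\rho\in C(X)$ be equal to $1$ on $U$. Then there are $v,w\in R$ such that $v=\rho v$, $w=w\rho$, and $wvf=f$ for all $f\in C(X)$ vanishing outside $C$.
\end{lem}

\begin{proof}
Take real functions $\phi_i\in C_c(O_i)$ with $\sum_i\phi_i^2=1$ on $C$. Put $v=\sum_iu_{s_i}\phi_i$ and $w=v^T$. The functions $\phi_i\circ s_i^{-1}$ have disjoint supports contained in $U$. So $v=\rho v$, $w=w\rho$ and $wv=\sum_i\phi_i^2$.
\end{proof}

A nonempty finite set $S\subset G$ is \emph{$(K,\eps)$-invariant} if $Ks\subset S$ for at least $(1-\eps)|S|$ elements $s\in S$. The action has the \emph{uniform Rokhlin property} \cite{niu} if, for every finite $K\subset G$ and $\eps>0$, there are open sets $V_1,\dots,V_n$ and $(K,\eps)$-invariant sets $S_1,\dots,S_n$ such that the sets $sV_i$ ($1\le i\le n$, $s\in S_i$) are pairwise disjoint and their union has measure greater than $1-\eps$ for every $\mu\in M_G(X)$. Almost finite actions in the sense of \cite{kerr} have this property by their definition.

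\begin{thm}\label{thm:known}\leavevmode
\begin{itemize}
\item[i)] \cite{nar} Every minimal action of a finitely generated group of polynomial growth on a compact metrizable space has comparison.
\item[ii)] \cite{kerr} Every free, minimal, almost finite action has comparison.
\item[iii)] \cite{dz,ks,kn} If $G$ is elementary amenable or locally of subexponential growth, then every free action of $G$ on a finite-dimensional compact metrizable space is almost finite.
\end{itemize}
\end{thm}

\section{Actions with thin layers}\label{sec:layers}

\begin{defi}\label{defi:thin}
The action has \emph{thin layers} if for every finite $F\subset G$ and $\eps>0$ there is a continuous function $\tau:X\to\R$ such that
\begin{itemize}
\item[i)] $|\tau(gx)-\tau(x)|\le1$ for all $g\in F$ and $x\in X$;
\item[ii)] $\mu(\{|\tau-t|<4\})<\eps$ for all $t\in\R$ and $\mu\in M_G(X)$.
\end{itemize}
\end{defi}

The next proof adapts the argument which shows that spheres are small in doubling spaces; see \cite{tes}.

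\begin{prop}\label{prop:poly}
If $G$ is finitely generated of polynomial growth, then the action has thin layers.
\end{prop}

\begin{proof}
Let $F\subset B_k$ with $k\ge1$. By polynomial growth there is a constant $C$ such that $|B_{4r}|\le C|B_r|$ for infinitely many integers $r$. Fix $n>2C/\eps$, and choose such integers $r_1,\dots,r_n$ with $r_1\ge4k$ and $r_{i+1}\ge5r_i$. Put $r=3r_n$. Take a nonempty open set $W$ with $\mu(B_rW)<\eps/2$ for all $\mu\in M_G(X)$, and a nonempty open set $W_0$ with $\overline{W_0}\subset W$. Choose $M$ with $B_{M-1}W_0=X$, and a continuous $H:X\to[0,M]$ which is $0$ on $W_0$ and $M$ outside $W$. We show that $\tau=\tau_H/k$ works. Condition i) of Definition \ref{defi:thin} is clear.

Fix $t\in\R$ and $\mu\in M_G(X)$, and put
\[
E=\{|\tau_H-t|<4k\}\setminus B_rW,\qquad A_i=\{t-5r_i<\tau_H<t-r_i\}.
\]
The sets $A_i$ are pairwise disjoint. Let $x\in E$, and let $g$ attain the minimum in \eqref{eq:tauH}. Since $\tau_H(x)<M$, we have $gx\in W$, and therefore $|g|>r$. Given $i$, write $g=g''g'$ with $|g'|=3r_i$ and $|g''|=|g|-3r_i$. Then
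\[
\tau_H(g'x)\le|g''|+H(gx)=\tau_H(x)-3r_i,
\]
and equality holds because $|g'|=3r_i$. Hence $hg'x\in A_i$ for all $h\in B_{r_i}$. The elements $hg'$ are distinct and belong to $B_{4r_i}$. Integrating, we get
\[
|B_{r_i}|\,\mu(E)\le\int_X\sum_{s\in B_{4r_i}}1_{A_i}(sx)\,d\mu(x)=|B_{4r_i}|\,\mu(A_i).
\]
Thus $\mu(E)\le C\mu(A_i)$ for every $i$, so $\mu(E)\le C/n<\eps/2$. It follows that $\mu(\{|\tau_H-t|<4k\})<\eps$.
\end{proof}

The following lemma is a weak form of the quasi-tiling theorem of Ornstein and Weiss \cite{ow}.

\begin{lem}\label{lem:label}
Let $K\subset G$ be a finite set containing $e$, let $\eta>0$ and $m\ge1$. Every sufficiently large $(K,\eta)$-invariant set $S$ admits a map $\lambda:S\to\{1,\dots,m\}$ such that
\begin{itemize}
\item[i)] each fiber of $\lambda$ has at most $2|S|/m$ elements;
\item[ii)] for all but at most $2\eta|S|$ elements $s\in S$, the set $Ks$ is contained in $S$ and $\lambda$ is constant on it.
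\end{itemize}
\end{lem}

\begin{proof}
By amenability there is a nonempty finite set $D$ with $|DK|\le(1+\eta/|K|)|D|$. Then $|\bigcap_{g\in K}Dg|\ge(1-\eta)|DK|$. Give $DKS$ a uniformly random linear order, and let $c(s)$ be the least element of $Ds$, for $s\in KS$. If $s\in S$ and the least element of $DKs$ lies in $\bigcap_{g\in K}Dgs$, then $c$ is constant on $Ks$. This has probability at least $1-\eta$. So we can fix an order for which $c$ is constant on $Ks$ for all but at most $\eta|S|$ elements $s\in S$.

The fibers of $c|_S$ have at most $|D|$ elements. Distribute them among $m$ classes, one at a time, always adding to a smallest class. Each class ends up with at most $|S|/m+|D|$ elements. If $|S|\ge m|D|$, the map $\lambda$ that records the class satisfies i) and ii).
\end{proof}

\begin{prop}\label{prop:urp}
If the action has the uniform Rokhlin property, then it has thin layers.
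\end{prop}

\begin{proof}
We may assume that $e\in F=F^{-1}$. Choose $m$ and $\eta\in(0,1)$ with $3\eta+16/m<\eps$, and put $K=F^m$. Apply the uniform Rokhlin property to $\eta$ and a large finite set containing $K$. Since $G$ is infinite, we get pairs $(V_i,S_i)$ such that Lemma \ref{lem:label} applies to every $S_i$. Let $\lambda_i$ be the resulting maps.

Exhaust each $V_i$ by an increasing sequence of open sets with closure in $V_i$. The measure of an open set is a lower semicontinuous function on the compact space $M_G(X)$. Hence there are closed sets $C_i\subset V_i$ such that $\mu(\bigcup_iS_iC_i)>1-\eta$ for all $\mu\in M_G(X)$. Choose a continuous $\tau_0:X\to[0,m]$ equal to $\lambda_i(s)$ on $sC_i$, for all $i$ and $s\in S_i$. Put
\[
\tau(x)=\min\{j+\tau_0(gx):0\le j\le m,\ g\in F^j\}.
\]
This function is continuous. For $h\in F$ we have $\tau(x)\le\tau(hx)+1$. Indeed, this is clear if the minimum for $hx$ is attained with $j<m$, and otherwise $\tau(hx)\ge m\ge\tau(x)$. So condition i) of Definition \ref{defi:thin} holds.

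If $s\in S_i$ is not one of the exceptional elements in part ii) of Lemma \ref{lem:label}, then $\tau=\lambda_i(s)$ on $sC_i$. An open interval of length $8$ contains at most $8$ integers, and $\sum_i|S_i|\mu(C_i)\le1$. Therefore $\mu(\{|\tau-t|<4\})\le\eta+2\eta+16/m<\eps$.
\end{proof}

\section{Factorization of zero divisors}\label{sec:factor}

\begin{thm}\label{thm:factor}
Assume that the action has comparison and thin layers. If $a\in R$ has a null row set and a null column set, then $a$ is a product of units of $R$ and of continuous functions $X\to[0,1]$.
\end{thm}

The factors compute $a$ one layer at a time. The part of the input that is still needed is kept in the region on which $a$ vanishes.

\begin{proof}
If $V$ is a null column set of $a$, then $g^{-1}V$ is one for $au_g$, and these two elements have the same null row sets. By minimality we may thus assume that a single set $U$ is both a null row set and a null column set of $a$.

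Because $X$ has no isolated points, there are nonempty open sets $U_0,U_1\subset U$ and continuous functions $\rho_0,\rho_1,\sigma,\chi:X\to[0,1]$ such that
\[
\rho_i|_{U_i}=1,\qquad \rho_0\rho_1=\rho_0\sigma=\rho_1\sigma=0,\qquad \sigma\chi=\chi,\qquad 1-\chi\in C_c(U).
\]
Then $a=\chi a=a\chi=\sigma a$ and $\rho_ia=0$. From now on the subscripts of $U$ and $\rho$ are read modulo $2$.

Let $F$ be a finite symmetric set containing the support of $a$. By \eqref{eq:inf} there is a function $\tau$ as in Definition \ref{defi:thin} such that $\mu(\{|\tau-j|<4\})<\mu(U_j)$ for all $j\in\Z$ and $\mu\in M_G(X)$. For $j\in\Z$ choose continuous functions $h_j,f_j:X\to[0,1]$ with
\[
h_j=\begin{cases}1&\text{on }\{\tau\le j-1\},\\0&\text{on }\{\tau\ge j\},\end{cases}
\qquad
f_j=\begin{cases}1&\text{on }\{|\tau-j|\le2\},\\0&\text{on }\{|\tau-j|\ge3\}.\end{cases}
\]
The difference $d_j=h_{j+1}-h_j$ vanishes outside $\{|\tau-j|<1\}$. Using part i) of Definition \ref{defi:thin} for the first identity, we have
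\begin{equation}\label{eq:cutoffs}
d_jaf_j=d_ja,\quad d_jf_j=d_j,\quad f_{j+1}h_{j+1}f_j=f_{j+1}h_{j+1},\quad (1-h_{j+1})h_j=0 .
\end{equation}
By comparison, $\{|\tau-j|\le3\}\prec U_j$. So Lemma \ref{lem:vw} gives $v_j,w_j\in R$ with
\[
v_j=\rho_jv_j,\qquad w_j=w_j\rho_j,\qquad w_jv_jf_j=f_j .
\]
Define
\[
P_j=h_ja+(1-h_j)\chi,\qquad Q_j=v_jf_j\chi,\qquad S_j=P_j+Q_j .
\]
Since $\sigma P_j=P_j$ and $\rho_0P_j=\rho_1P_j=0$, we have
\begin{equation}\label{eq:read}
\sigma S_j=P_j,\qquad w_jS_j=f_j\chi,\qquad w_jQ_{j+1}=0 .
\end{equation}
Consider the elements
\[
n_j=v_{j+1}f_{j+1}\big(h_{j+1}w_j+(1-h_{j+1})\sigma\big),\qquad m_j=d_j(a-\sigma)w_j .
\]
We have $n_j^2=0$ because $w_jv_{j+1}=\sigma v_{j+1}=0$, and $m_j^2=0$ because $\rho_j(a-\sigma)=0$. So $1+n_j$ and $1+m_j$ are units. By \eqref{eq:cutoffs} and \eqref{eq:read},
\begin{gather*}
n_jS_j=v_{j+1}f_{j+1}\big(h_{j+1}f_j\chi+(1-h_{j+1})P_j\big)=v_{j+1}f_{j+1}\chi=Q_{j+1},\\
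m_j(S_j+Q_{j+1})=d_j(a-\sigma)f_j\chi=d_j(a-\chi)=P_{j+1}-P_j .
\end{gather*}
Hence $(1+m_j)(1+n_j)S_j=P_{j+1}+Q_{j+1}+Q_j$. Left multiplication by $1-\rho_j$ fixes the first two summands and kills the third. We obtain
\[
S_{j+1}=(1-\rho_j)(1+m_j)(1+n_j)S_j .
\]
Since $\tau$ is bounded, $S_j=\chi$ for $j\ll0$ and $S_j=a$ for $j\gg0$. The theorem follows.
\end{proof}

For a unital Banach algebra $\fA$, let $\cZ(\fA)$ be the closure of the group of invertible elements. It is closed under multiplication.

\begin{coro}\label{coro:factor}
Let the action and the element $a$ be as in Theorem \ref{thm:factor}, and let $\fA$ be $\ell^1(G,X)$ or $F^p_r(G,X)$. Then $a\in\cZ(\fA)$.
\end{coro}

\begin{proof}
A continuous function $f:X\to[0,1]$ is the limit of the units $f+1/n$.
\end{proof}

\section{Noninvertible elements of \texorpdfstring{$\ell^1(G,X)$}{l1(G,X)}}\label{sec:ell1}

In this section $G$ is finitely generated.

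\begin{lem}\label{lem:kernel}
Let $a\in R$ be supported in $B_k$ and not left invertible in $\ell^1(G,X)$. For every $r\ge k$ there are $x\in X$ and $\xi:G\to\C$ supported in $B_r$ such that
\[
\xi(e)=1,\qquad\|\xi\|_1\le2|B_r|,\qquad \pi_x(a)\xi=0\ \text{ on }B_{r-k}.
\]
\end{lem}

\begin{proof}
Let $Y_x$ be the span of the rows $\pi_x(a)(s,\cdot)$, $s\in B_{r-k}$. It is a subspace of $\ell^\infty(B_r)$. If the distance from $\delta_e$ to some $Y_x$ is at least $1/(2|B_r|)$, the Hahn--Banach theorem provides $\xi$.

Suppose that this distance is smaller than $1/(2|B_r|)$ for every $x$. The rows depend continuously on $x$. So, using a partition of unity, we find $\beta_s\in C(X)$, $s\in B_{r-k}$, such that
\[
\Big|\delta_e(t)-\sum_s\beta_s(x)\pi_x(a)(s,t)\Big|<\frac1{2|B_r|}\qquad(x\in X,\ t\in B_r).
\]
Put $b=\sum_s\beta_su_{s^{-1}}$. By \eqref{eq:pi}, the expression between the bars is the value at $x$ of the coefficient of $u_{t^{-1}}$ in $1-ba$. As $1-ba$ is supported in $B_r$, we get $\|1-ba\|_{\ell^1}\le1/2$. Then $a$ is left invertible, a contradiction.
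\end{proof}

To localize $\xi$ we conjugate by an exponential weight, in the manner of Combes and Thomas \cite{ct}.

\begin{prop}\label{prop:ell1}
Assume that $G$ has subexponential growth. Let $a\in R$ be not left invertible in $\ell^1(G,X)$, and let $\eps>0$. Then there are $a'\in R$ and $w\in R^\times$ with $\|a-a'w\|_{\ell^1}<\eps$, such that $a'$ has a null column set and every null row set of $a$ is one for $a'$.
\end{prop}

\begin{proof}
Let $a$ be supported in $B_k$. Choose $\delta>0$, and then $r\ge k$, such that
\[
(\exp(\delta k)-1)\|a\|_{\ell^1}<\eps/2,\qquad 2|B_r|\exp(-\delta(r-k))\|a\|_{\ell^1}<\eps/2 .
\]
The pair $(x,\xi)$ of Lemma \ref{lem:kernel} then satisfies
\begin{equation}\label{eq:weighted}
\sum_{s\in B_{r+k}}\exp(-\delta|s|)\,\big|(\pi_x(a)\xi)(s)\big|<\eps/2 .
\end{equation}
This inequality is an open condition on $x$. So we may replace $x$ by a free point for which it still holds.

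Choose a continuous $H:X\to[0,r+k]$ with $H(x)=0$ and $H(gx)=r+k$ for $g\in B_{2r+2k}\setminus\{e\}$. Then $\tau_H(tx)=|t|$ for $t\in B_{r+k}$. Put
\[
\theta=\exp(-\delta\tau_H),\qquad a_1=\theta a\theta^{-1},\qquad \xi_1=\pi_x(\theta)\xi .
\]
Since $|\tau_H-\tau_H\circ g^{-1}|\le k$ for $g\in B_k$, we have $\|a-a_1\|_{\ell^1}<\eps/2$. Moreover $\xi_1(e)=1$, and $\|\pi_x(a_1)\xi_1\|_1$ is the left hand side of \eqref{eq:weighted}.

Let $z_0=\sum_{t\ne e}\xi_1(t)u_t$ and $z=1+z_0$, so that $\pi_y(z)\delta_e=\xi_1$ for all $y\in X$. Let $\phi:X\to[0,1]$ be continuous, equal to $1$ near $x$, and supported in a $B_r$-wandering neighborhood $W$ of $x$. By \eqref{eq:pi},
\[
\|a_1z\phi\|_{\ell^1}=\sum_s\sup_{y\in X}\big|(\pi_y(a_1)\xi_1)(s)\big|\,\phi(y).
\]
The sum has finitely many nonzero terms, so it is smaller than $\eps/2$ if $W$ is small enough. Thus $\|a-a_1(1-z\phi)\|_{\ell^1}<\eps$. Because $W$ is wandering, $\phi z_0\phi=0$. Hence $w=1-z_0\phi$ is a unit and
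\[
1-z\phi=(1-\phi)w .
\]
Take $a'=a_1(1-\phi)$. The interior of $\{\phi=1\}$ is a null column set of $a'$. If $f\in C(X)$ and $fa=0$, then $fa'=0$, since $f$ commutes with $\theta$.
\end{proof}

\section{Noninvertible elements of \texorpdfstring{$F^p_r(G,X)$}{Fpr(G,X)}}\label{sec:Lp}

For $p\in[1,\infty]$, we call $a\in R$ \emph{$p$-singular} if for every $\eps>0$ there are $x\in X$ and a finitely supported $\xi:G\to\C$ with $\|\xi\|_p=1$ and $\|\pi_x(a)\xi\|_p<\eps$. An element with a null column set is $p$-singular for every $p$.

\begin{prop}\label{prop:Lp}
Let $p\in[1,\infty]$, let $a\in R$ be $p$-singular, and let $\eps>0$. Then there are $a'\in R$ and $w\in R^\times$ with $\|a-a'w\|_p\le\eps$, such that $a'$ has a null column set and every null row set of $a$ is one for $a'$.
\end{prop}

\begin{proof}
Take $x$ and $\xi$ as in the definition, and let $K$ be the support of $\xi$. By \eqref{eq:pi} we may translate so that $e\in K$, and by continuity we may assume that $x$ is free. Let $F$ be a finite set containing $e$ and the support of $a$. Choose an $FK$-wandering neighborhood $W$ of $x$ such that $\|\pi_y(a)\xi\|_p<\eps$ for all $y\in W$. Let $\phi\in C_c(W)$ take values in $[0,1]$ and be equal to $1$ on a nonempty open set $V$. Choose $\zeta$ supported in $K$ with $\|\zeta\|_{p'}=1$ and $\sum_t\zeta(t)\xi(t)=1$. Put
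\[
z=\sum_t\xi(t)u_t,\qquad z'=\sum_t\zeta(t)u_{t^{-1}} .
\]

For $y\in X$, the matrix $\pi_y(az\phi z')$ is a sum of matrices of rank at most one, indexed by the $t\in G$ with $ty\in W$. The summand with index $t$ is supported in $FKt\times Kt$. Its norm is at most $\|\pi_{ty}(a)\xi\|_p\|\zeta\|_{p'}<\eps$. The sets $FKt$ are pairwise disjoint, because $W$ is $FK$-wandering. Hence $\|az\phi z'\|_p\le\eps$.

Since $W$ is $K$-wandering, the element $n=\xi(e)^{-1}\sum_{t\ne e}\xi(t)u_t\phi$ has square zero. For the same reason, every $f\in C_c(V)$ satisfies
\[
\phi z'zf=f,\qquad (1+n)f=\xi(e)^{-1}zf .
\]
Thus $V$ is a null column set of $a'=a(1-z\phi z')(1+n)$. Take $w=1-n$, so that $a-a'w=az\phi z'$. The assertion on null row sets holds because $a'\in aR$.
\end{proof}

\begin{lem}\label{lem:transpose}
Let $p\in[1,\infty]$ and $a\in R$. Then $a$ is $p$-singular if and only if $a^T$ is $p'$-singular.
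\end{lem}

\begin{proof}
By symmetry, it suffices to rule out that $a^T$ is $p'$-singular while $a$ is not $p$-singular. Suppose this happens. By Proposition \ref{prop:Lp} applied to $a^T$, the element $a$ is a $\|\cdot\|_p$-limit of elements $wb$, with $w\in R^\times$ and $b\in R$ having a null row set. The matrices $\pi_x(a)$ are uniformly bounded below on finitely supported vectors. So for one such $b$, every $\pi_x(b)$ is injective on finitely supported vectors.

Let $U$ be a null row set of $b$, let $F$ be a finite set containing $e$ and the support of $b$, and fix $\mu\in M_G(X)$. Choose a finite $D\subset G$ with $|FD|<(1+\mu(U))|D|$. By averaging over $\mu$, there is $x\in X$ such that $D_0=\{s\in D:sx\in U\}$ has at least $\mu(U)|D|$ elements. Then $\pi_x(b)$ maps $\C^D$ injectively into $\C^{FD\setminus D_0}$, which has smaller dimension. This is a contradiction.
\end{proof}

The next proof uses the localization by F\o lner sets that is customary in the theory of band-dominated operators; see \cite{sw}.

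\begin{lem}\label{lem:inverse}
Let $p\in[1,\infty)$. If $a\in R$ is not $p$-singular, then it is invertible in $F^p_r(G,X)$.
\end{lem}

\begin{proof}
There is $c>0$ such that every $\pi_x(a)$ is bounded below by $c$ on $\ell^p(G)$. By Lemma \ref{lem:transpose}, $\pi_x(a^T)$ is bounded below on $\ell^{p'}(G)$ if $p>1$, and on $c_0(G)$ if $p=1$. So its adjoint $\pi_x(a)$ is onto. Thus $\pi_x(a)$ has an inverse $T_x$ of norm at most $1/c$. The map $x\mapsto\pi_x(a)$ is strongly continuous, and hence so is $x\mapsto T_x$. The functions $\beta_g(x)=T_x(e,g^{-1})$ are therefore continuous, and \eqref{eq:pi} gives $T_x(s,t)=\beta_{st^{-1}}(sx)$.

For a nonempty finite set $D\subset G$, define contractions $J:\ell^p(G)\to\ell^p(G\times G)$ and $L:\ell^p(G\times G)\to\ell^p(G)$ by
\[
(J\xi)(s,h)=|D|^{-1/p}1_D(sh)\xi(s),\qquad (L\eta)(s)=|D|^{-1/p'}\sum_h1_D(sh)\eta(s,h).
\]
We have $LJ=1$, and comparing matrix entries gives
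\[
L(T_x\otimes1)J=\pi_x(b),\qquad\text{where }\ b=\sum_g\frac{|D\cap gD|}{|D|}\,\beta_gu_g\in R .
\]
The operator $J$ intertwines $\pi_x(f)$ with $\pi_x(f)\otimes1$ for $f\in C(X)$, and
\[
\|J\pi_x(u_g)-(\pi_x(u_g)\otimes1)J\|=\big(|D\triangle gD|/|D|\big)^{1/p}.
\]
Since $\pi_x(ba-1)=L(T_x\otimes1)\big(J\pi_x(a)-(\pi_x(a)\otimes1)J\big)$, it follows that
\[
\|ba-1\|_p\le c^{-1}\sum_g\|a_g\|_\infty\big(|D\triangle gD|/|D|\big)^{1/p}.
\]
For a suitable F\o lner set $D$ this is smaller than $1$. So $a$ has a left inverse $d\in F^p_r(G,X)$. Then $\pi_x(d)=T_x$, whence $\pi_x(ad-1)=0$ for all $x$, that is, $ad=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}
In all three cases the action has comparison and thin layers. This follows from Theorem \ref{thm:known} i) and Proposition \ref{prop:poly} in case i), and from the hypothesis and Proposition \ref{prop:urp} in the other two. So Corollary \ref{coro:factor} applies. Since $R$ is dense, it suffices to show that each $a\in R$ which is not invertible in the algebra $\fA$ under consideration belongs to $\cZ(\fA)$.

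Consider first $\fA=\ell^1(G,X)$, in cases i) and iii). It is a unital subalgebra of $C(X)\rtimes_rG$. Any invariant measure has full support, so this $C^*$-algebra has a faithful tracial state and is finite. Hence one-sided inverses in $\fA$ are two-sided, and $a$ is not left invertible. By Proposition \ref{prop:ell1}, $a$ is a limit of elements $a'w$, where $w\in R^\times$ and $a'$ has a null column set. Such an $a'$ is not invertible, so $(a')^T$ is not left invertible. Apply Proposition \ref{prop:ell1} to $(a')^T$ and transpose. We find that $a'$ is a limit of elements $w'a''$, where $w'\in R^\times$ and $a''$ has both a null row set and a null column set. By Corollary \ref{coro:factor}, each $a''$ lies in $\cZ(\fA)$. Hence so does each $a'$, and so does $a$. This proves iii). It also proves i), because $\ell^1(G,X)$ maps continuously, unitally and with dense range to $F^p(G,X)$ and to $F^p_r(G,X)$.

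Now let $\fA=F^p_r(G,X)$, in case ii). By Lemma \ref{lem:inverse}, $a$ is $p$-singular. By Proposition \ref{prop:Lp}, it is a limit of elements $a'w$, where $w\in R^\times$ and $a'$ has a null column set. Such an $a'$ is $p$-singular, so $(a')^T$ is $p'$-singular by Lemma \ref{lem:transpose}. Apply Proposition \ref{prop:Lp} to $(a')^T$ with exponent $p'$, and transpose. Again $a'$ is a limit in $\fA$ of elements $w'a''$, where $w'\in R^\times$ and $a''$ has a null row set and a null column set. Corollary \ref{coro:factor} now gives $a\in\cZ(\fA)$.
\end{proof}

\end{document}
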